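\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Notation}[Theorem]{Notation}
\newtheorem{Remark}[Theorem]{Remark}

\def\C{\mathbb C}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\Qb{\overline{\mathbb Q}}
\def\Gm{\mathbb G_m}
\def\HH{\mathcal H}
\def\Im{\mathrm{Im\,}}
\def\Lie{\mathrm{Lie\,}}
\def\Aut{\mathrm{Aut}}
\def\SL{\mathrm{SL}}
\def\gen#1{\langle #1\rangle}

\begin{document}

\title[Transcendental accessory parameters]{Schwarzian differential equations and transcendental accessory parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the hyperbolic metric on the sphere with four cusps and one cone point of angle $4\pi$, all five points being algebraic. We prove that its accessory parameter is transcendental unless its Schwarzian differential equation is of geometric origin. We then prove, for all irreducible equations solved by Euler integrals with rational exponents, Simpson's conjecture that an equation over $\Qb$ with algebraic monodromy is of geometric origin, and its analogue for real or Hermitian monodromy. For instance, the monodromy group of
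$$
 \frac d{dt}\left(\frac{t^3-t}{t-2}\,\frac{dF}{dt}\right)+\frac F4=0
$$
contains a matrix with transcendental trace.
\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a compact Riemann surface and $t$ a nonconstant rational function on $X$. Let $\rho\,|dt|$ be a metric of curvature $-1$ on $X$ with finitely many cusps and cone points, the cone angles being rational multiples of $\pi$. Locally we have $\rho=|d\tau/dt|/\Im\tau$, where $\tau$ is a holomorphic map to the upper half-plane. This map is a ratio of two solutions of the \emph{Schwarzian differential equation}
\begin{equation}\label{eq: Schwarzian}
 \frac{d^2G}{dt^2}+QG=0,\qquad Q=\frac12\{\tau,t\},
\end{equation}
where $\{\tau,t\}$ is the Schwarzian derivative. The singular points and the angles determine the rational function $Q$ up to finitely many constants, the \emph{accessory parameters}.

For Shimura curves the accessory parameters are algebraic numbers \cite{Ihara}. Elkies \cite{Elkies} found them in examples from coverings between Shimura curves, and Yang \cite{Yang} used the resulting equations to compute automorphic forms and Hecke operators exactly. They are also algebraic for Teichm\"uller curves \cite{BM}. In both cases \eqref{eq: Schwarzian} is \emph{of geometric origin}, that is, a factor of the Picard--Fuchs equation of a family of smooth projective varieties. One would like to know whether exact computations of this kind are confined to such equations. \emph{If $X$ and the singular points are defined over $\Qb$, can the accessory parameters be algebraic without \eqref{eq: Schwarzian} being of geometric origin?} The algebraicity of accessory parameters was discussed by Thompson \cite{Thompson} and by the Chudnovskys \cite{CC}. A companion problem is Simpson's ``standard conjecture'' \cite{Simpson90}, according to which a differential equation over $\Qb$ with algebraic monodromy is of geometric origin.

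The difficulty in both problems is that the monodromy group is typically Zariski dense in $\SL(2,\C)$, whereas the available transcendence theorems concern commutative algebraic groups. We know of no hyperbolic metric as above, with algebraic singular points, for which an accessory parameter had been proved transcendental.

In this paper we first answer the question for the two-parameter family of metrics on the sphere with cusps at $0,1,\lambda,\infty$ and a cone point of angle $4\pi$ at $x$. The monodromy groups are Zariski dense and not rigid. For algebraic $\lambda$ and $x$, we show that the accessory parameter is algebraic if and only if the equation is of geometric origin. This happens exactly when $x$ is the abscissa of a torsion point of $y^2=u(u-1)(u-\lambda)$ (Theorem \ref{theorem: main}). For example, the accessory parameter is transcendental for $\lambda=-1$ and every rational $x\ne0,\pm1$. The proof rests on a closed formula for the metric (Theorem \ref{theorem: metric}).

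In the last section we treat irreducible equations of any order that are solved by Euler integrals with rational exponents, in any number of variables. We prove that such an equation over $\Qb$ is of geometric origin as soon as its monodromy has algebraic traces, or is real, or preserves a nonzero Hermitian form (Theorem \ref{theorem: Euler}). The first case is Simpson's conjecture for this class.

Several ingredients come from earlier work. The equations of Section \ref{section: metric} are those attached to the solutions of Painlev\'e VI studied by Picard and Hitchin. Takemura \cite{Takemura} obtained integral representations for their solutions. Lam and Litt \cite{LL} described their local systems as middle convolutions of rank one local systems on an elliptic curve, located the zero of the Higgs field, and determined which of them are of geometric origin. The transcendence input is the Schneider--Lang theorem, used as in the rank one results of Simpson \cite{Simpson90,Simpson93}, Bertrand \cite{Bertrand}, and Bost and K\"unnemann \cite{BK}. The comparison of two algebraic structures on a set of characters in Section \ref{section: Euler} is an idea of Simpson \cite{Simpson93}, developed by Budur and Wang \cite{BW}.

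We do not settle the question for metrics without a branch point, that is, for the uniformization of orbifolds by Fuchsian groups. Our method needs an integral representation of the solutions, and none is known for a general Fuchsian group.

\section{Schwarzian differential equations and metrics with one branch point}
\label{section: metric}

Let $\lambda\in\C\setminus\{0,1\}$, put $p(t)=t(t-1)(t-\lambda)$, and let $x$ be a complex number with $p(x)\neq0$. We look for a metric $\rho\,|dt|$ of curvature $-1$ on $\C\setminus\{0,1,\lambda,x\}$ with two properties.
\begin{enumerate}
\item At each of $0,1,\lambda,\infty$, it is asymptotic to $|dw|/(|w|\log(1/|w|))$ in a local parameter $w$.
\item The function $\rho(t)/|t-x|$ has a positive limit at $x$.
\end{enumerate}
There is exactly one such metric \cite{Heins}. (Uniqueness, which is all we use, follows from the maximum principle applied to the logarithm of the ratio of two of them.) We call the residue $B$ of $Q$ at $x$ its accessory parameter.

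For $\mu\in\C$, consider the differential equation
\begin{equation}\label{eq: DE}
 \left(\frac{p(t)}{t-x}F'\right)'
 +\left(\frac14-\frac{\mu^2}{p(x)(t-x)}-\frac{\mu}{(t-x)^2}\right)F=0.
\end{equation}
Its exponents are $\{0,0\}$ at $0,1,\lambda$, $\{1/2,1/2\}$ at $\infty$, and $\{0,2\}$ at $x$. There is no logarithm at $x$. Indeed, writing the equation as
$$
 (pF')'-\frac{pF'+\mu F}{t-x}+\left(\frac{t-x}4-\frac{\mu^2}{p(x)}\right)F=0,
$$
we see that a power series solution with $F(x)=1$ has $F'(x)=-\mu/p(x)$, and that the next condition, $-\mu F'(x)-\mu^2/p(x)=0$, then holds. The Wronskian of two solutions is a constant multiple of $(t-x)/p(t)$. The substitution $G=F\sqrt{p(t)/(t-x)}$ brings \eqref{eq: DE} to the form $G''+Q_\mu G=0$, where
\begin{equation}\label{eq: Q}
 Q_\mu=\frac{p'^2-2pp''}{4p^2}-\frac3{4(t-x)^2}+\frac{p'-2\mu}{2(t-x)p}
 +\frac1p\left(\frac{t-x}4-\frac{\mu^2}{p(x)}\right).
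\end{equation}

\begin{Lemma}\label{lemma: irreducible}
The monodromy group of \eqref{eq: DE} is Zariski dense in $\SL(2,\C)$.
\end{Lemma}

\begin{proof}
The group is generated by the local monodromies at $0,1,\lambda$, which are nontrivial unipotent matrices. An invariant line would therefore be fixed pointwise. This is impossible, because the only eigenvalue of the monodromy at $\infty$ is $-1$. An irreducible subgroup of $\SL(2,\C)$ containing a nontrivial unipotent matrix is Zariski dense.
\end{proof}

\begin{Notation}
Let $E$ be the elliptic curve $y^2=p(u)$, with origin $O$, and choose a point $P=(x,b)$ on it. Write $E=\C/(\Z\omega_1+\Z\omega_2)$ with
$$
 u=\wp(z)+\frac{1+\lambda}3,\qquad y=\frac12\wp'(z),
$$
and let $\eta_1,\eta_2$ be the quasi-periods of the Weierstrass function $\zeta$. Let $z=a$ correspond to $P$. For $c\in\C$, put
$$
 \phi(z)=\frac{\sigma(a-z)}{\sigma(a)\sigma(z)}\,e^{(\zeta(a)+2c)z}.
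$$
This function has a simple zero at $P$ and a simple pole at $O$. It satisfies $\phi(z+\omega_j)=\chi(\omega_j)\phi(z)$, where
\begin{equation}\label{eq: multipliers}
 \chi(\omega_j)=\exp\bigl((\zeta(a)+2c)\omega_j-a\eta_j\bigr).
\end{equation}
With $\partial=\frac12\,d/dz=y\,d/du$, the addition formula for $\zeta$ gives
\begin{equation}\label{eq: dlog}
 \frac{\partial\phi}\phi=v+c,\qquad v=\frac{y+b}{2(u-x)}.
\end{equation}
\end{Notation}

For $t\neq0,1,\lambda$, let $C_t$ be the genus two curve $y^2=p(w^2+t)$. It is a double cover of $E$ through $u=w^2+t$. The differential
$$
 \theta_t=\frac{\phi\,dz}{\sqrt{u-t}}=\phi\,\frac{dw}y
$$
has multipliers $\chi$. It is holomorphic on $C_t$, since $dw/y$ vanishes at the two points above $O$. Let $H^1(C_t,\chi)$ be the cohomology group computed from differential forms with these multipliers. As $t$ varies, these groups form a local system $\HH$.

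\begin{Proposition}[{cf.\ \cite{Takemura,LL}}]\label{proposition: integral}
The local system $\HH$ has rank two. The coordinates of the class of $\theta_t$ in a flat basis of $\HH$ form a basis of solutions of \eqref{eq: DE} with $\mu=bc$.
\end{Proposition}

\begin{proof}
The holomorphic line bundle underlying $\chi$ is nontrivial on $C_t$. Otherwise the fibre over $P$ would be linearly equivalent to the fibre over $O$, which is a canonical divisor. It would then be stable under $y\mapsto-y$, contrary to $b\neq0$. Hence there is no nonzero holomorphic function on $C_t$ with multipliers $\chi$ or $\chi^{-1}$. It follows that $H^0=H^2=0$, that $\dim H^1(C_t,\chi)=2$, and that $\theta_t$ is not exact.

The coordinates in question are integrals of $\theta_t$ over twisted cycles. Locally in $t$, we may represent such a cycle $\gamma$ by a fixed chain in $E$ avoiding the points with $u=t,x,\infty$, together with branches of the integrand. Put $\delta=u-t$ and, for a rational function $g$ on $E$, write
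$$
 \gen g=\int_\gamma g\,\phi\,\delta^{-1/2}\,dz.
$$
Set $F=\gen1$ and $H=\gen{v/\delta}$. Differentiation with respect to $t$ gives
\begin{equation}\label{eq: derivatives}
 F'=\tfrac12\gen{1/\delta},\qquad\gen v'=\tfrac12H,\qquad\gen\delta'=-\tfrac12F.
\end{equation}
Since $y=2(u-x)v-b$, we have by \eqref{eq: dlog}
$$
 \partial\log(\phi\,\delta^{-1/2})=v+c-\frac y{2\delta}=c+\frac{b-2(t-x)v}{2\delta}.
$$
Exact differentials integrate to zero, so for every $g$
\begin{equation}\label{eq: exact}
 \left\langle\partial g+cg+\frac{b-2(t-x)v}{2\delta}\,g\right\rangle=0.
\end{equation}
The case $g=1$ reads
\begin{equation}\label{eq: H}
 (t-x)H=bF'+cF.
\end{equation}
Next let $q(u)=(p(u)-p(x))/(u-x)$, a monic quadratic polynomial. From $y^2=p(u)$ and $\partial y=p'(u)/2$ we get
$$
 (u-x)v^2=bv+\tfrac14q(u),\qquad\partial v+v^2=\tfrac14q'(u).
$$
Therefore
$$
 \partial v-\frac{(t-x)v^2}\delta=\frac{q'(u)}4-\frac{q(u)}{4\delta}-\frac{bv}\delta
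 =\frac\delta4-\frac{q(t)}{4\delta}-\frac{bv}\delta,
$$
and the case $g=v$ of \eqref{eq: exact} becomes
$$
 bH+q(t)F'=\tfrac12\gen\delta+2c\gen v.
$$
Differentiating and using \eqref{eq: derivatives}, we obtain $(bH+qF')'-cH+F/4=0$. By \eqref{eq: H} and $b^2=p(x)$, this is
$$
 \left(\frac{pF'+bcF}{t-x}\right)'-\frac{bcF'+c^2F}{t-x}+\frac F4=0,
$$
which is \eqref{eq: DE} with $\mu=bc$.

Thus the periods of $\theta_t$ form a nonzero space of solutions, stable under monodromy. By Lemma \ref{lemma: irreducible}, it is the whole solution space.
\end{proof}

In particular, the local system of solutions of \eqref{eq: DE} is dual to $\HH$. Having rank two and trivial determinant, it is also isomorphic to $\HH$. We now single out the value of $\mu$ that belongs to the hyperbolic metric.

\begin{Theorem}\label{theorem: metric}
Write $a=r\omega_1+s\omega_2$ with $r,s\in\R$, and define $c$ by $\zeta(a)+2c=r\eta_1+s\eta_2$. Then $\chi$ is unitary, and the hyperbolic metric is given by
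$$
 \rho(t)=\frac{\pi\,|t-x|}{|p(t)|\,h(t)},\qquad
 h(t)=\iint_E\frac{|\phi(z)|^2}{|u(z)-t|}\,dA,
$$
where $dA$ is the area element of the $z$-plane. We have $Q=Q_\mu$ with $\mu=bc$, and
\begin{equation}\label{eq: B}
 B=\frac{p'(x)}{2p(x)}-\frac cb
  =\frac{p'(x)}{2p(x)}+\frac{\zeta(a)-r\eta_1-s\eta_2}{\wp'(a)}.
\end{equation}
\end{Theorem}

\begin{proof}
By \eqref{eq: multipliers} and Legendre's relation, $\chi(\omega_1)=e^{\mp2\pi is}$ and $\chi(\omega_2)=e^{\pm2\pi ir}$. So $\chi$ is unitary, and $\frac i4\int_{C_t}\alpha\wedge\overline\beta$ is a flat Hermitian form on $\HH$. Its value on $\theta_t$ is $h(t)>0$. The form is nondegenerate because $\HH$ is irreducible, and it is indefinite because it is preserved by a nontrivial unipotent matrix. By Proposition \ref{proposition: integral}, there is thus a basis $F_1,F_2$ of solutions of \eqref{eq: DE} with
$$
 h=\Im(F_1\overline F_2).
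$$
Hence $\tau=F_1/F_2$ takes its values in the upper half-plane, and
$$
 \frac{|\tau'|}{\Im\tau}=\frac{|F_1'F_2-F_1F_2'|}h=\frac{K|t-x|}{|p(t)|\,h(t)}
$$
for a constant $K>0$. This is a single-valued metric of curvature $-1$. It has the required behavior at $x$, since $h$ is continuous and positive there.

At each of $0,1,\lambda,\infty$ the two exponents coincide. After a real fractional linear transformation, we therefore have $\tau=(2\pi i)^{-1}\log w+(\text{holomorphic})$ in a local parameter $w$. This gives the required behavior at the cusps. By uniqueness, the metric is $\rho$. It follows that $Q=Q_\mu$, and \eqref{eq: B} is obtained by taking the residue of \eqref{eq: Q} at $x$.

It remains to find $K$. Let $z_0$ be the half period with $u(z_0)=0$, so that $u\sim p'(0)(z-z_0)^2$ near $z_0$. The identity $\phi(z)\phi(-z)=x-u(z)$ and the unitarity of $\chi$ give $|\phi(z_0)|^2=|x|$. Hence
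$$
 h(t)\sim\frac{\pi|x|}{|p'(0)|}\log\frac1{|t|}\qquad(t\to0),
$$
and the condition at the cusp $0$ yields $K=\pi$.
\end{proof}

\section{Transcendence of the accessory parameter}

We regard $\Qb$ as a subfield of $\C$, and we use the following form of the Schneider--Lang theorem.

\begin{Proposition}[{\cite[Chapter IV]{Lang}; see also \cite[Section 3]{BK}}]\label{proposition: SL}
Let $G$ be a commutative algebraic group over $\Qb$ and $W$ a subspace of $\Lie G(\C)$ defined over $\Qb$. If $W$ is spanned over $\C$ by vectors whose exponentials lie in $G(\Qb)$, then $W$ is the Lie algebra of an algebraic subgroup of $G$.
\end{Proposition}

\begin{Notation}
A complex local system on a smooth variety over $\Qb$ corresponds to an algebraic connection with regular singularities \cite{Deligne}. We say that the local system is \emph{defined over $\Qb$} if this connection is. This is a condition on the coefficients of the differential equation and not on its monodromy. We apply the same term to characters of the fundamental group. Families occurring in the definition of geometric origin are taken over $\Qb$.
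\end{Notation}

The first case of the next lemma is due to Simpson \cite{Simpson90,Simpson93}. For unitary characters, the second is a theorem of Bost and K\"unnemann \cite{BK}, extending work of Bertrand \cite{Bertrand}. We adapt their argument.

\begin{Lemma}\label{lemma: rank one}
Let $A$ be an abelian variety over $\Qb$ with period lattice $\Lambda$, and let $\psi:\Lambda\to\C^\ast$ be a character defined over $\Qb$. Assume that
\begin{enumerate}
\item the values of $\psi$ are algebraic, or
\item the complex conjugate character $\overline\psi$ is also defined over $\Qb$.
\end{enumerate}
Then $\psi$ has finite order.
\end{Lemma}

\begin{proof}
A line bundle with connection on $A$ amounts to a commutative extension $1\to\Gm\to G\to A\to0$ together with a linear form $\ell$ on $\Lie G$ that is the identity on $\Lie\Gm=\C$. Thus $\psi$ gives such a pair $(G,\ell)$ over $\Qb$. The period group of $G$ is an extension of $\Lambda$ by $2\pi i\Z$, and with a suitable sign convention we have $e^{\ell(v)}=\psi(\omega)$ for each period $v$ above $\omega\in\Lambda$.

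We construct a second pair $(G',\ell')$ over $\Qb$, with $G'$ an extension of an abelian variety $A'$ by $\Gm$. To each period $v$ of $G$ we attach a vector $v'\in\Lie G'$ such that $\ell'(v')=\ell(v)$ and $\exp v'$ is algebraic.

In the first case, take $G'=\Gm$, $A'=0$, and $v'=\ell(v)$. In the second case, let $(G',\ell')$ be the complex conjugate of the pair attached to $\overline\psi$. Then $A'$ is the complex conjugate of $A$, and the periods $v'$ of $G'$ above $\overline\omega$ satisfy $e^{\ell'(v')}=\psi(\omega)$. These periods form a coset of $2\pi i\Z$, so one of them has $\ell'(v')=\ell(v)$.

Let $W\subset\Lie(G\times G')$ be the hyperplane $\ell=\ell'$. It is an extension of $\Lie(A\times A')$ by the line spanned by $(2\pi i,2\pi i)$. The vectors $(v,v')$ include $(2\pi i,2\pi i)$. Their images in $\Lie(A\times A')$ are the vectors $\omega$ in the first case and $(\omega,\overline\omega)$ in the second, and these span over $\C$. Hence the vectors $(v,v')$ span $W$. By Proposition \ref{proposition: SL}, $W$ is the Lie algebra of a connected algebraic subgroup.

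The quotient of $G\times G'$ by this subgroup has dimension one and receives a nontrivial homomorphism from $\Gm\times1$, so it is isomorphic to $\Gm$. We obtain a homomorphism $G\to\Gm$ whose differential is $n\ell$ with $n\ne0$. Restriction to $\Gm$ shows that $n$ is an integer. Then $n\ell(v)\in2\pi i\Z$ for every period $v$, that is, $\psi^n=1$.
\end{proof}

\begin{Theorem}\label{theorem: main}
Assume that $\lambda$ and $x$ are algebraic. For the hyperbolic metric with cusps at $0,1,\lambda,\infty$ and angle $4\pi$ at $x$, the following are equivalent.
\begin{enumerate}
\item The accessory parameter $B$ is algebraic.
\item The point $P$ has finite order on $E$.
\item The Schwarzian differential equation is of geometric origin.
\end{enumerate}
If $P$ has order $N$, then $Q$ has coefficients in $\Q(\lambda,x)$ and
\begin{equation}\label{eq: torsion}
 B=\frac{p'(x)}{2p(x)}-\frac1{2Nb}\sum_{j=1}^{N-2}k_j,
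\end{equation}
where $k_j$ is the slope of the line through $P$ and $jP$, the tangent when $j=1$.
\end{Theorem}

\begin{proof}
Let $c$, $\phi$, and $\chi$ be as in Theorem \ref{theorem: metric}. If $B$ is algebraic, then so is $c$ by \eqref{eq: B}. By \eqref{eq: dlog}, the function $\phi$ is a horizontal section of the holomorphic connection $d-(v+c)\,du/y$ on $\mathcal O_E(O-P)$. So $\chi$ is defined over $\Qb$, and the same is true of $\overline\chi=\chi^{-1}$. By Lemma \ref{lemma: rank one}, $\chi$ has finite order. Then $r$ and $s$ are rational, and $P$ has finite order.

Conversely, let $P$ have order $N$. Then $\phi^N$ is a rational function with divisor $N(P)-N(O)$. Comparing divisors, we see that it is a constant multiple of
$$
 (u-x)\prod_{j=1}^{N-2}\frac{y-b-k_j(u-x)}{u-u((j+1)P)}.
$$
Near $O$ we have $\phi=z^{-1}(1+2cz+\cdots)$ and $y-b-k_j(u-x)=-z^{-3}(1+k_jz+\cdots)$, while $u$ is even in $z$. Hence $2Nc=\sum k_j$, which is \eqref{eq: torsion}. Each $k_j/b$ lies in $\Q(\lambda,x)$, so $B$ and $\mu=bc$ do as well. This proves the equivalence of (1) and (2) and the last assertion.

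The equivalence of (2) and (3) now follows from the work of Lam and Litt \cite{LL}, whose argument we recall. The Schwarzian equation differs from $\HH$ by a character of order two. If $\chi$ has finite order, then $\HH$ occurs in the cohomology of a family of cyclic covers of $C_t$. Conversely, $\HH$ is the middle convolution, with parameter $-1$, of the direct image of $\chi$ under $u:E\to\mathbb P^1$. This direct image is irreducible because $2P\ne O$. The convolution is an involution preserving geometric origin \cite{Katz}. Thus (3) implies that $\chi$ is of geometric origin, and a rank one local system of geometric origin has finite order.
\end{proof}

For fixed algebraic $\lambda$, the algebraic values of $x$ with algebraic $B$ are therefore dense in $\C$. They have bounded height, so only finitely many have a given degree.

\begin{Example}
For $N=3$ and $N=4$, formula \eqref{eq: torsion} gives
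$$
 B=\frac{5p'(x)}{12p(x)},\qquad B=\frac{3p'(x)}{8p(x)},
$$
respectively. The second value can be checked independently. If $\lambda=x^2$, then $P$ has order $4$ and the formula gives $B=3/(4x)$. In this case the metric is invariant under $t\mapsto x^2/t$, so $t^2Q(t)$ is an even function of $\log(t/x)$. Comparing polar parts at $x$ gives $B=3/(4x)$ again.
\end{Example}

\begin{Example}\label{example: rational}
If $\lambda$ and $x$ are rational, then $P$ corresponds to the rational point $(x,1)$ on the twist $p(x)y^2=p(u)$, all of whose points of order two are rational. By Mazur's theorem \cite{Mazur}, $B$ is transcendental unless $P$ has order $3$, $4$, $6$, or $8$.

For $\lambda=-1$ these twists are the congruent number curves, which have no rational torsion points of order greater than two \cite[Chapter I]{Koblitz}. Hence $B$ is transcendental for every rational $x\neq0,\pm1$. For $x=2$, formula \eqref{eq: B} gives $B=0.7089\ldots$.
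\end{Example}

Lemma \ref{lemma: rank one} applies more directly to some metrics of curvature $+1$. For these, $Q$ is defined by \eqref{eq: Schwarzian} from the developing map to the sphere.

\begin{Corollary}
Let $X$ and $t$ be defined over $\Qb$. Consider a metric of curvature $+1$ on $X$ with algebraic cone points and with angles in $\pi\Q$. If its monodromy group is infinite but not dense in $\mathrm{SO}(3)$, then $Q$ is not defined over $\Qb$.
\end{Corollary}

\begin{proof}
The monodromy group has a torsion-free subgroup of finite index consisting of rotations about one axis. The corresponding cover $C$ of $X$ is branched only over the cone points, so it is defined over $\Qb$. On $C$, a suitable developing map $g$ is meromorphic with unitary multipliers, and these form a character of infinite order.

The Riccati equation $R'+R^2+Q=0$ then has exactly two solutions in $\C(C)$, and their difference is $\pm g'/g$. If $Q$ were defined over $\Qb$, the group $\Aut(\C/\Qb)$ would permute these solutions, so both would be defined over $\Qb$. So would $dg/g$, contradicting Lemma \ref{lemma: rank one} for the Jacobian of $C$.
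\end{proof}

\section{Differential equations of Euler origin}
\label{section: Euler}

In Theorem \ref{theorem: main} we could read off the character $\chi$ from the coefficients of the differential equation. For a general integral representation this is not possible, since many characters may lead to the same irreducible factor. We will instead study the set of all of them.

\begin{Notation}
Let $U$ be a smooth connected variety, $f:Y\to U$ a smooth projective morphism, and $g:Y\to A$ a morphism to an abelian variety, all over $\Qb$. For a character $\psi$ of $\pi_1(A)$, let $L_\psi$ be the corresponding local system and put
$$
 \HH^i(\psi)=R^if_\ast\,g^\ast L_\psi.
$$
An irreducible local system on a smooth connected variety over $\Qb$ is \emph{of Euler origin} if its restriction to some dense open subset $U$ is a composition factor of some $\HH^i(\psi)$. No arithmetic condition is imposed on $\psi$.
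\end{Notation}

\begin{Remark}
These are the irreducible factors of the equations satisfied by Euler integrals $\int e^{\int\omega}\eta$ with rational exponents. Indeed, a rank one local system on $Y$ with finite monodromy around the boundary divisors is the product of a character of finite order and a character pulled back from the Albanese variety of a compactification. The first factor disappears on a finite \'etale cover of $Y$.

Every irreducible local system of geometric origin is of Euler origin. By Proposition \ref{proposition: integral}, so is that of \eqref{eq: DE} for algebraic $\lambda$ and arbitrary $x$ and $\mu$.
\end{Remark}

\begin{Theorem}\label{theorem: Euler}
Let $V$ be an irreducible local system of Euler origin that is defined over $\Qb$. The following are equivalent.
\begin{enumerate}
\item $V$ is of geometric origin.
\item The traces of the monodromy of $V$ are algebraic.
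\item The complex conjugate local system $\overline V$ is defined over $\Qb$.
\end{enumerate}
In particular, $V$ is of geometric origin if its monodromy is real or preserves a nonzero Hermitian form.
\end{Theorem}

The group $M$ of characters of $\pi_1(A)$ has two structures of algebraic group over $\Qb$, with the same underlying complex manifold. In the \emph{Betti structure} it is a torus, whose algebraic points are the characters with algebraic values. In the \emph{de Rham structure} it is the moduli space of line bundles with connection, whose algebraic points are the characters defined over $\Qb$.

\begin{Proposition}[{\cite[Theorem 3.1]{Simpson93}; see also \cite{Oswal}}]\label{proposition: Simpson}
Let $S\subset M$ be an irreducible closed subvariety for both structures over $\C$. Then there are an abelian subvariety $A_0\subset A$ and a character $\psi_0$ of $\pi_1(A_0)$ such that $S$ is the set of characters restricting to $\psi_0$.
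\end{Proposition}

Fix $f$, $g$, and $i$. For an irreducible local system $V$ on $U$, let $Z(V)$ be the set of $\psi\in M$ such that $V$ is a composition factor of $\HH^i(\psi)$.

\begin{Lemma}\label{lemma: constructible}
The set $Z(V)$ is constructible for the Betti structure. If $V$ has algebraic traces, then the components of its Zariski closure are defined over $\Qb$ for this structure.
\end{Lemma}

\begin{proof}
Let $T$ be an irreducible closed subvariety of the torus $M$, with coordinate ring $R$, and let $L_R$ be the tautological local system of free $R$-modules of rank one on $A$. The map $f$ is a topological fibre bundle with compact fibres. So the cohomology of a fibre with coefficients in $g^\ast L_R$ is computed by a finite complex of finitely generated free $R$-modules, and it carries an $R$-linear action of $\pi_1(U)$.

Over a dense open subset of $T$, all these cohomology modules are free and commute with specialization. By Noetherian induction, $M$ is thus a finite union of locally closed subvarieties, on each of which $\HH^i(\psi)$ is an algebraic family of representations of the finitely generated group $\pi_1(U)$. In such a family, the existence of a subquotient isomorphic to $V$ is a constructible condition by Chevalley's theorem.

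If $V$ has algebraic traces, its isomorphism class is fixed by $\Aut(\C/\Qb)$ acting on matrix entries. Then $Z(V)$ is stable under the action of this group on the values of characters, which gives the second assertion.
\end{proof}

\begin{Lemma}\label{lemma: de Rham}
Assume that $V$ is defined over $\Qb$. Then each irreducible component $S$ of the Betti Zariski closure of $Z(V)$ is a closed subvariety over $\Qb$ for the de Rham structure.
\end{Lemma}

\begin{proof}
The local system $\HH^i(\psi)$ corresponds to the algebraic Gauss--Manin connection of the line bundle with connection attached to $\psi$, and this connection is regular \cite[II.6, II.7]{Deligne}. Its formation commutes with the action of $\Aut(\C/\Qb)$ on coefficients, and this action fixes the connection of $V$. So $Z(V)$ is stable under the action of $\Aut(\C/\Qb)$ on $M$ given by the de Rham structure.

For $\psi\in Z(V)$, let $D(\psi)$ be the smallest closed de Rham subvariety over $\Qb$ containing $\psi$. The orbit of $\psi$ is the complement in $D(\psi)$ of countably many proper subvarieties, so it is dense in $D(\psi)$ for the classical topology. Hence $D(\psi)$ is contained in the Betti closure of $Z(V)$. Being an irreducible analytic set, it lies in a single component of that closure.

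By Lemma \ref{lemma: constructible}, $S$ has a dense Zariski open subset $S^\circ$ that is contained in $Z(V)$ and meets no other component. For $\psi\in S^\circ$ we then have $D(\psi)\subset S$. There are only countably many subvarieties over $\Qb$, and the sets $D(\psi)$ cover $S^\circ$. By Baire's theorem, one of them has the same dimension as $S$, and hence equals $S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem: Euler}]
Assume (1), so that $V$ is a composition factor of some $R^if_\ast\C$. This local system has a rational structure. Hence $V$ has algebraic traces and $\overline V$ is another composition factor. The Gauss--Manin connection is defined over $\Qb$, and therefore so are its composition factors. This proves (2) and (3).

Now assume (2) or (3). Choose $f$, $g$, and $i$ with $Z(V)$ nonempty, and let $S$ be a component of its closure. By Lemma \ref{lemma: de Rham} and Proposition \ref{proposition: Simpson}, $S$ consists of the characters restricting to a fixed character $\psi_0$ on an abelian subvariety $A_0$. Like every abelian subvariety of $A$, this one is defined over $\Qb$, and restriction to $A_0$ is a morphism over $\Qb$ for both structures. Since it maps $S$ to the point $\psi_0$, Lemma \ref{lemma: de Rham} shows that $\psi_0$ is defined over $\Qb$.

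Under assumption (2), Lemma \ref{lemma: constructible} shows in the same way that $\psi_0$ has algebraic values. Under assumption (3), the set $\{\overline\psi:\psi\in S\}$ is a component of the closure of $Z(\overline V)$, and it restricts to $\overline\psi_0$. By Lemma \ref{lemma: de Rham} applied to $\overline V$, the character $\overline\psi_0$ is defined over $\Qb$. In either case $\psi_0$ has finite order by Lemma \ref{lemma: rank one}.

Thus $S$ is a translate of a subtorus by a point of finite order, and characters of finite order are Zariski dense in $S$. Since $Z(V)$ contains a dense open subset of $S$, it contains a character $\psi$ of finite order. Let $Y'\to Y$ be a finite \'etale cover trivializing $g^\ast L_\psi$, and let $f':Y'\to U$ be the resulting smooth projective family. Then $\HH^i(\psi)$ is a direct summand of $R^if'_\ast\C$, which proves (1).

Finally, if the monodromy is real, then $\overline V\simeq V$. If it preserves a nonzero Hermitian form, then $\overline V$ is isomorphic to the dual of $V$. In both cases (3) holds.
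\end{proof}

The monodromy of \eqref{eq: Schwarzian} is real. Theorem \ref{theorem: Euler} therefore answers the question of the introduction for every irreducible Schwarzian equation of Euler origin. It also gives explicit equations with transcendental monodromy.

\begin{Corollary}
Let $\lambda$, $x$, and $\mu$ be algebraic, and assume that $P$ has infinite order on $E$. Then the monodromy group of \eqref{eq: DE} contains a matrix with transcendental trace, and it preserves no nonzero Hermitian form.
\end{Corollary}

\begin{proof}
Otherwise $\HH$ is of geometric origin, by Proposition \ref{proposition: integral} and Theorem \ref{theorem: Euler}. As in the last paragraph of the proof of Theorem \ref{theorem: main}, $\chi$ then has finite order. A power of $\phi$ is thus a rational function, and $P$ has finite order.
\end{proof}

By Example \ref{example: rational}, this applies to $\lambda=-1$, $x=2$, and $\mu=0$, which is the equation displayed in the abstract.

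\begin{thebibliography}{99}

\bibitem{Bertrand} D. Bertrand, \emph{Relative splittings of one-motives}, Contemp. Math. 210, Amer. Math. Soc., 1998.

\bibitem{BK} J.-B. Bost and K. K\"unnemann, \emph{Hermitian vector bundles and extension groups on arithmetic schemes II. The arithmetic Atiyah extension}, Ast\'erisque 327 (2009); arXiv:0807.4374.

\bibitem{BM} I. Bouw and M. M\"oller, \emph{Differential equations associated with nonarithmetic Fuchsian groups}, J. London Math. Soc. 81 (2010).

\bibitem{BW} N. Budur and B. Wang, \emph{Absolute sets and the decomposition theorem}, Ann. Sci. \'Ec. Norm. Sup\'er. 53 (2020).

\bibitem{CC} D. V. Chudnovsky and G. V. Chudnovsky, \emph{Transcendental methods and theta-functions}, Proc. Sympos. Pure Math. 49, Part 2, Amer. Math. Soc., 1989.

\bibitem{Deligne} P. Deligne, \emph{\'Equations diff\'erentielles \`a points singuliers r\'eguliers}, Lecture Notes in Math. 163, Springer, 1970.

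\bibitem{Elkies} N. D. Elkies, \emph{Shimura curve computations}, Lecture Notes in Comput. Sci. 1423, Springer, 1998.

\bibitem{Heins} M. Heins, \emph{On a class of conformal metrics}, Nagoya Math. J. 21 (1962).

\bibitem{Ihara} Y. Ihara, \emph{Schwarzian equations}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 21 (1974).

\bibitem{Katz} N. M. Katz, \emph{Rigid local systems}, Ann. of Math. Stud. 139, Princeton Univ. Press, 1996.

\bibitem{Koblitz} N. Koblitz, \emph{Introduction to elliptic curves and modular forms}, Grad. Texts in Math. 97, Springer, 1984.

\bibitem{LL} Y. H. J. Lam and D. Litt, \emph{Geometric local systems on the projective line minus four points}, arXiv:2305.11314.

\bibitem{Lang} S. Lang, \emph{Introduction to transcendental numbers}, Addison-Wesley, 1966.

\bibitem{Mazur} B. Mazur, \emph{Modular curves and the Eisenstein ideal}, Publ. Math. IH\'ES 47 (1977).

\bibitem{Oswal} A. Oswal, \emph{Bi-algebraicity in the rank one Riemann--Hilbert correspondence via o-minimality}, Adv. Math. 448 (2024), 109704.

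\bibitem{Simpson90} C. Simpson, \emph{Transcendental aspects of the Riemann--Hilbert correspondence}, Illinois J. Math. 34 (1990).

\bibitem{Simpson93} C. Simpson, \emph{Subspaces of moduli spaces of rank one local systems}, Ann. Sci. \'Ec. Norm. Sup\'er. 26 (1993).

\bibitem{Takemura} K. Takemura, \emph{Integral representation of solutions to Fuchsian system and Heun's equation}, J. Math. Anal. Appl. 342 (2008).

\bibitem{Thompson} J. G. Thompson, \emph{Algebraic numbers associated to certain punctured spheres}, J. Algebra 104 (1986).

\bibitem{Yang} Y. Yang, \emph{Schwarzian differential equations and Hecke eigenforms on Shimura curves}, Compos. Math. 149 (2013); arXiv:1110.6284.

\end{thebibliography}

\end{document}
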